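# Which Sampling Schedules Can Recover Human Mobility? Identification and Optimal Design under the Flight-Pause Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** To save battery, mobile phone tracking studies record locations for only a fraction $\rho$ of the time. We determine what such data reveal about the flight-pause model when none of its components has a parametric form. A schedule identifies the model if and only if every lag $k\ge2$ is the distance between two recorded times with a third between them. The best worst-case fraction of information that any design can retain, adaptive designs included, is exactly $\rho^2$. Periodic schedules approach this value, whereas the customary on-off schedule retains $\max(2\rho-1,0)$, up to rounding. The threshold $\rho=1/2$ also governs the estimation of pause lengths. Above it, $n$ on-off periods give error of order $n^{-1/2}$. Below it, at fine time resolution, the minimax error is at least of order $(\log n)^{-2}$. Rearranging the same recording time restores the rate $n^{-1/2}$ at every duty cycle.

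## 1 Introduction

Smartphones allow biomedical and social scientists to follow people's movements for months, but continuous positioning drains the battery. Studies therefore switch the receiver on and off, for example for two minutes in every twelve. They then impute the missing flights and pauses from the recorded ones (Barnett and Onnela, 2020; Liu and Onnela, 2021).

Jurek, Calder and Zigler (2022) gave this practice a generative basis, the flight-pause model (FPM). They showed that on-off sampling hides long pauses, corrected the resulting bias in a four-parameter version of the model, and argued that schedules should be chosen with the model in mind. In that version pauses are geometric, so behavior within a short recording window determines behavior everywhere. It remained unknown what a schedule reveals without such an assumption, and which schedule is best.

The closest precedents concern covariances of stationary time series. Jones (1962) and Parzen (1963) used the fact that an on-off schedule covers all lags when it is on for longer than it is off. Clinger and Van Ness (1976) studied the sparsest periodic patterns that cover all lags. We borrow the idea of covering lags, but those results do not settle the problem for the FPM. Its transitions involve three locations and a duration, so covering every lag is not enough. Conversely, an uncovered lag need not be lost, because the Markov structure and the displacement across a gap carry information about the gap.

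Renewal processes have been studied under observation in a window (Vardi, 1982; Gill and Keiding, 2010), in a broken interval (van Lieshout, 2015) and on a regular grid (Duval, 2012). Gallotti et al. (2018) optimize a regular sampling frequency for walks with rests. Jackson (2025) reviews intermittently observed semi-Markov models, where weak identifiability is handled by restricting the sojourn laws. We know of no earlier classification of schedules for these models.

In this paper we characterize the schedules that identify the FPM (Theorem 1), find the optimal worst-case efficiency under a battery budget (Theorem 2), and prove a gap in the attainable rates for the pause-length distribution (Theorem 3). Section 2 defines the model, Sections 3–5 present the three theorems, and Section 6 discusses their consequences and limits. The proofs are in the Appendix.

## 2 Statistical formulation of the model

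Let $S=(S_t)_{t\in\mathbb Z}$ be a trajectory in $\mathbb R^2$. A *flight* occurs at time $t$ if $S_t\ne S_{t+1}$. For such $t$, let $D_t\ge1$ be the time until the next flight and let $Z_t=S_{t+D_t+1}$ be the destination of that next flight. If $D_t\ge2$, the two flights are separated by a *pause* of length $D_t-1$.

**Definition 1.** $S$ follows an FPM with kernel $Q$ if it almost surely has infinitely many flights in both directions of time and the following holds. On the event of a flight at $t$, the conditional law of $(D_t,Z_t)$ given $(S_s)_{s\le t+1}$ is $Q(S_t,S_{t+1};\cdot)$. The kernel gives zero probability to every single destination.

This is the time-homogeneous model of Jurek et al. (2022) with all its components left free. Pauses may depend on the location and the last flight, and the next flight may also depend on the length of the pause. A new destination almost surely differs from all earlier locations. Hence, almost surely, for $s<t$,

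$$S_s=S_t\iff\text{no flight occurs at any of the times } s,\dots,t-1. \tag{1}$$

### 2.1 Standard parametrization

In the standard parametrization of Jurek et al., the times between flights are independent with law

$$f_0(1)=1-\theta_1,\qquad f_0(d)=\theta_1\theta_2(1-\theta_2)^{d-2}\quad(d\ge2). \tag{2}$$

The displacements form a Gaussian autoregression, which we take to be stationary, and are independent of these times.

In Sections 3 and 4 we assume that $S$ is stationary. The positive results there, Theorem 1(a) and the lower bound in Theorem 2(a), also hold for translation-invariant kernels with stationary increments. One only replaces locations by their differences in the proofs. Section 5 covers both cases.

## 3 Observed data model and identification

A *schedule* is a set $A\subset\mathbb Z$, and the data are $(S_t)_{t\in A}$. The maximal intervals of $A$ are its *bursts*, and those of its complement are its *gaps*. If $A$ has period $p$, its *duty cycle* is $\rho=|A\cap[0,p)|/p$. We say that $A$ *spans* $k$ if it contains times $a<b<c$ with $c-a=k$.

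**Theorem 1.** *Let $A$ be any schedule.*

*(a) If $A$ spans every $k\ge2$, then the law of $(S_t)_{t\in A}$ determines the law of a stationary FPM.*

*(b) Otherwise, there are two stationary FPMs with mutually singular laws under which $(S_t)_{t\in A}$ has the same law.*

In case (b), any imputation procedure produces completed trajectories with the same law under both models. Under at least one of them, this law is at total variation distance $1/2$ or more from the truth.

**Example 1 (The on-off mechanism).** Record $o$ consecutive locations, skip $u\ge1$, and repeat with period $p=o+u$. This schedule identifies the FPM if and only if $o\ge u+2$.

Indeed, if $o\le u+1$, two recorded times at distance $u+1$ must be the neighbors of one gap, so $u+1$ is not spanned. Now let $o\ge u+2$. Lags $2\le k<o$ are spanned within a burst. For $k\ge o$, the sets $A$ and $A-k$ intersect because $2o>p$, and the $k-1>u$ intermediate times cannot all be skipped. ∎

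Even the marginal distribution of pause lengths can be unidentified.

**Example 2 (Indistinguishable pauses).** Let $2\le o\le u$, and label two disjoint squares 0 and 1. After a flight from $w$ to $x$, let $D=d$ if $w$ and $x$ have the same label and $D=p-d$ otherwise. Draw the next destination uniformly from the square not containing $w$. The labels then run $0,0,1,1,0,0,\dots$, and a uniform phase modulo $2p$ makes the process stationary.

Each period contains one flight that keeps the label and one that changes it. If $o-1\le d\le p-o+1$, no burst sees both. Each type appears at each of the $o-1$ steps within a burst with probability $1/p$, and the same pattern repeats in all bursts. Successive bursts start with opposite labels, and the first label is a fair coin independent of the pattern. Distinct recorded locations are independent and uniform given their labels.

The law of the data therefore does not depend on $d$. With two minutes on and ten off, a person whose pauses all last about six minutes is indistinguishable from one whose pauses alternate between about two and ten. ∎

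## 4 Data collection mechanisms under a battery budget

A *design* decides whether to record $S_t$, for $t\ge0$, from the data already recorded and an independent random seed. It has *budget* $\rho$ if, for some $H$, it never records more than $\rho H$ out of any $H$ consecutive times. A periodic schedule with duty cycle $\rho$ is a special case.

For stationary FPMs $P,P'$ with kernels $Q,Q'$, the Kullback–Leibler information per unit time in the complete sequence of transitions is

$$\mathcal I(P,P')=\mathbb E_P\big[\mathbf 1\{S_0\ne S_1\}\,\mathrm{KL}\big(Q(S_0,S_1;\cdot)\,\|\,Q'(S_0,S_1;\cdot)\big)\big].$$

Let $\mathrm{KL}_T(P,P')$ be the divergence between the laws of the data that the design records in $[0,T]$.

**Definition 2.** The *efficiency* of a design is

$$\mathrm{eff}=\inf_{P,P':\ 0<\mathcal I(P,P')<\infty}\ \liminf_{T\to\infty}\frac{\mathrm{KL}_T(P,P')}{T\,\mathcal I(P,P')}.$$

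It is the fraction of information that the design is guaranteed to keep, whichever two models are to be compared.

For a periodic schedule, let $B=\{t:t,t+1\in A\}$ be the times at which a flight would be fully recorded. Put

$$\alpha_d=\tfrac1p\#\{0\le t<p:\ t,t+d\in A\},\qquad \beta_d=\tfrac1p\#\{0\le t<p:\ t,t+d\in B\},$$

and let $\alpha=\min_d\alpha_d$ and $\beta=\min_d\beta_d$.

**Theorem 2.**

*(a) A periodic schedule with $m$ bursts per period satisfies*
$$\alpha-2m/p\ \le\ \beta\ \le\ \mathrm{eff}\ \le\ \alpha .$$

*(b) Every design with budget $\rho$, adaptive or not, has $\mathrm{eff}\le\rho^2$.*

*(c) For every $\rho\in(0,1)$, periodic schedules with duty cycle at most $\rho$ have $\beta$ arbitrarily close to $\rho^2$. Hence the supremum of the efficiency over designs with budget $\rho$ is exactly $\rho^2$.*

The lower bound in (a) requires no smoothness or mixing. It comes from a partial likelihood in the sense of Cox (1975), which can be computed from the data without integrating over the gaps.

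**Example 3 (The on-off mechanism, continued).** Here $\alpha=(o-u)_+/p$ and $\beta=(o-u-2)_+/p$. The efficiency is therefore within $2/p$ of $(2\rho-1)_+$, and it is zero for all $\rho\le1/2$. ∎

**Example 4 (A difference-set schedule).** Divide a period into $v$ blocks of $b$ time points, and record the blocks indexed by a set $F\subset\mathbb Z/v\mathbb Z$. Appendix B shows that

$$\beta\ge\Big(1-\frac2b\Big)\frac{\min_k|F\cap(F-k)|}{v}. \tag{3}$$

The Singer (1938) set $F=\{0,1,3,9,27,49,56,61,77,81\}$ represents every nonzero residue modulo 91 exactly once as a difference. With one-minute blocks and one location per second, it has duty cycle $10/91\approx11\%$ and efficiency at least $0.0106$. No design with this budget exceeds $0.0121$. Every on-off schedule with this budget has efficiency zero. ∎

## 5 Estimating the distribution of pauses

The worst cases in Theorem 2, like the models in Example 2, are specially constructed. We now show that the threshold $1/2$ persists for a basic summary of mobility, in models that differ from the standard parametrization only in their pause lengths.

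Let $Y_t^d$ indicate that there is a flight at $t$ with $D_t>d$. By (1), $Y^d_t=\mathbf 1\{S_t\ne S_{t+1}=S_{t+d+1}\}$. If the flight times are stationary, put $\mu_d=\mathbb EY_0^d$. Then

$$G(d)=\mu_d/\mu_1$$

is the probability that a pause lasts at least $d$ time units. Let $\mathcal C(p,K)$ be the class of FPMs with stationary flight times such that

$$\mu_1\ge\frac1{Kp},\qquad \sum_{s\in\mathbb Z}\big|\mathrm{Cov}(Y_0^d,Y_s^d)\big|\le K\mu_1\quad\text{for all }d\ge1. \tag{4}$$

So pauses occur at least once per $K$ periods on average, and their dependence has short range. For data from $A\cap[0,np]$, that is, from $n$ periods, define the minimax risk

$$R_n(A)=\inf_{\hat G}\ \sup_{P\in\mathcal C(p,K)}\ \sup_{d\ge1}\ \mathbb E_P|\hat G(d)-G(d)|.$$

We call $A$ *$(\ell,\eta)$-blind*, for $\eta>0$, if there is an integer $L$ such that no difference of two elements of $A$ lies in $[jL,\,jL+\eta p]$ for any odd $1\le j\le\ell$. Thus $(1,\eta)$-blindness just says that an interval of lags is missed.

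**Theorem 3.** *Let $\theta\in(0,1]$, $K\ge9/\theta$ and $n\ge2$. Let $A$ have period $p$ and duty cycle $\rho>0$.*

*(a) If $\beta>0$, then $R_n(A)\le4K(\beta n)^{-1/2}$.*

*(b) If $A$ is $(\ell,\eta)$-blind with $\ell$ odd, and $p\ge C(\log n)^2$, then*
$$R_n(A)\ge c\,n^{-1/(2\ell+4)}(\log n)^{-3}.$$

*(c) If $A$ is an on-off schedule with $\rho<1/2$, and $p\ge C(\log n)^2$, then*
$$R_n(A)\ge c\,(\log n)^{-2}.$$

*The positive constants $c,C$ depend only on $\rho$ and $\theta$, and in (b) also on $\eta$. The lower bounds already hold for a pair of models that differ from the standard parametrization with $\theta_1=\theta$ and $\theta_2=1/p$ only in the law of the pause length.*

The condition on $p$ says that time is finely resolved, since $p$ is the number of time units per period. In this regime, missing any fixed interval of lags lowers the rate from $n^{-1/2}$ to $n^{-1/6}$ at best, up to logarithms. An on-off schedule with $\rho<1/2$ misses all odd multiples of half its period, and no polynomial rate survives. By contrast, Theorems 2(c) and 3(a) give periodic schedules of any duty cycle with risk $O(K/(\rho\sqrt n))$.

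The lower bounds use perturbations with many vanishing moments, a device familiar from Lepski, Nemirovski and Spokoiny (1999). The main new step is an exact cancellation (Lemma 2). It shows that the sign of such a perturbation stays hidden even when the number of flights in every gap is revealed.

## 6 Key takeaways and discussion

The arrangement of the recorded times matters as much as their number. With on-off sampling at the usual duty cycles, no imputation method is valid throughout the FPM, and conclusions about what happens in the gaps depend in general on modeling assumptions. A difference-set schedule removes this obstruction at the same duty cycle. In the worst case, no adaptive rule can improve substantially on such a schedule.

Several limitations remain. We assume time-homogeneous behavior and exact locations. Independent measurement error cannot weaken our impossibility results, but the positive results use exact locations. Our budget counts recorded locations and ignores the cost of starting the receiver, and our designs do not use auxiliary sensors such as accelerometers.

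Efficiency is a worst-case criterion, so a design can do better for a particular summary or for short pauses. Finally, we do not claim that the exponents in Theorem 3(b) and (c) are sharp, and part (c) does not cover $\rho=1/2$.

## Appendix A. Identification

### A.1 Proof of Theorem 1(a)

Let $P_k$ be the law of $(S_0,\dots,S_k)$. By stationarity and the spanning condition, the data determine the law of $(S_0,S_j,S_k)$ for some $0<j<k$. In particular they determine $P_2$. Let $k\ge3$ and suppose that $P_{k-1}$ is determined.

For $1\le i\le k-2$, let $E_i=\{S_1=\dots=S_i\ne S_{i+1}\}$. The law of $(S_0,\dots,S_{i+1})$ is a marginal of $P_{k-1}$. On $E_i$ there is a flight at $i$, so the conditional law of $(S_{i+2},\dots,S_k)$ given $(S_0,\dots,S_{i+1})$ depends only on $(S_i,S_{i+1})$. By stationarity this conditional law is determined by $P_{k-i}$. Thus $P_k$ is determined on each of the disjoint events $E_i$.

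Their union has complement $E_*=\{S_1=\dots=S_{k-1}\}$. Subtract the contributions of the $E_i$ from the known law of $(S_0,S_j,S_k)$. What remains is the law of this triple restricted to $E_*$. On $E_*$ the triple determines the whole block $(S_0,\dots,S_k)$, so $P_k$ is determined. Induction completes the proof. ∎

### A.2 A family of cyclic models

The following construction adapts Bernstein's example of pairwise independent signs. Take disjoint unit squares $R_0,\dots,R_3$. Let $\sigma$ equal $1$ on their right halves and $-1$ on their left halves. A person visits the squares cyclically, at locations $v,w,x,z$ in a given cycle.

The person stays at $w$ and at $z$ for one time point each. The stay at $v$ is geometric on $\{1,2,\dots\}$ with parameter $\gamma$, and the stay at $x$ has a law $\pi$ with finite mean. All stays are independent. Call the stationary sequence of occupied squares the *itinerary*, and let $\nu$ be the mean number of cycles per unit time.

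Under $P^\varepsilon$, for $0\le\varepsilon\le1$, the quadruples $(v,w,x,z)$ are independent of each other and of the itinerary, with density

$$1+\varepsilon\,\sigma(w)\sigma(x)\sigma(z).$$

This is a stationary FPM: each destination is uniform given the past, except $z$, whose law depends only on $(w,x)$. Moreover $\mathcal I(P^\varepsilon,P^0)=\nu\kappa$, where

$$\kappa=\tfrac12\big[(1+\varepsilon)\log(1+\varepsilon)+(1-\varepsilon)\log(1-\varepsilon)\big].$$

Deleting any one of $w,x,z$ leaves independent uniform locations.

**Lemma 1.** *For any design, $\mathrm{KL}_T(P^\varepsilon,P^0)\le\kappa\,\mathbb E_{P^\varepsilon}N_T$, where $N_T$ counts the cycles whose $w$, $x$ and $z$ are all recorded in $[0,T]$.*

*Proof.* Reveal the itinerary and the seed, which have the same law under both models. This can only increase the divergence. Then reveal the recorded locations in order of time. Each decision to record is a function of what has already been revealed.

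A newly recorded location is conditionally uniform under both models, unless it is the $z$ of a cycle whose $w$ and $x$ were recorded. In that case its conditional divergence is $\kappa$. The chain rule gives the claim. ∎

### A.3 Proof of Theorem 1(b)

Suppose that $k\ge2$ is not spanned. Take $\gamma=1/2$ and let $\pi$ be the point mass at $k-1$. If $w$ is occupied at time $t$, then $x$ is occupied at $t+1,\dots,t+k-1$ and $z$ at $t+k$. So no cycle has all three recorded.

Given the itinerary, the distinct recorded locations are therefore independent and uniform under both $P^1$ and $P^0$. The event that $\sigma(w)\sigma(x)\sigma(z)=1$ in every cycle has probability one under $P^1$ and zero under $P^0$. ∎

## Appendix B. Proof of Theorem 2

### B.1 Part (a)

The set $A\setminus B$ has one point per burst, which gives $\beta\ge\alpha-2m/p$.

For the upper bound, choose $k\ge2$ with $\alpha_k=\alpha$ and use the cyclic model of Appendix A.3. Every cycle counted by $N_T$ has $S_t\in R_1$ for some $t\in[0,T]$ with $t,t+k\in A$. Since $P(S_t\in R_1)=\nu$, Lemma 1 gives $\mathrm{KL}_T\le\kappa\nu\alpha T+O(1)$. Hence $\mathrm{eff}\le\alpha$.

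For the lower bound, fix $P,P'$ with $\mathcal I(P,P')<\infty$. For $t\in B\cap[0,T-1]$, let

$$\mathcal D_t=\{d\ge1:\ t+d\in B,\ t+d+1\le T\}.$$

If there is a flight at $t$, put $X_t=(D_t,Z_t)$ when $D_t\in\mathcal D_t$, and $X_t=*$ otherwise. The variable $X_t$ is determined by the data, under both models. Indeed, by (1), $D_t=d$ exactly when $S_{t+1}=S_{t+d}\ne S_{t+d+1}$, and these three locations are recorded when $d\in\mathcal D_t$.

Let $Q_t,Q'_t$ be the images of $Q,Q'$ under this coarsening. Let $r_t(w,x;\cdot)$ be a jointly measurable density, with respect to $Q'_t(w,x;\cdot)$, of the absolutely continuous part of $Q_t(w,x;\cdot)$. Define the statistic

$$\Lambda=\prod_{t\in B\cap[0,T-1]:\ S_t\ne S_{t+1}}r_t(S_t,S_{t+1};X_t).$$

Order the factors by the successive flights of the complete trajectory. Each factor is known by the end of the next flight. Under $P'$, its conditional mean given the complete past at the end of its own flight is at most one. There are at most $T$ factors, so $\mathbb E_{P'}\Lambda\le1$.

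The Donsker–Varadhan inequality, $\mathrm{KL}_T\ge\mathbb E_P\log\Lambda-\log\mathbb E_{P'}\Lambda$, now gives

$$\mathrm{KL}_T\ge\sum_{t\in B\cap[0,T-1]}\mathbb E_P\big[\mathbf 1\{S_t\ne S_{t+1}\}\,\mathrm{KL}(Q_t\|Q'_t)\big],$$

where the kernels are evaluated at $(S_t,S_{t+1})$. All terms are finite because $\mathcal I(P,P')<\infty$.

Let $\psi(y)=y\log y-y+1\ge0$, and define

$$I_d=\mathbb E_P\Big[\mathbf 1\{S_0\ne S_1\}\int_{\{d\}\times\mathbb R^2}\psi\Big(\frac{dQ}{dQ'}\Big)\,dQ'\Big].$$

Then $I_d\ge0$ and $\sum_dI_d=\mathcal I(P,P')$. Write $\mathrm{KL}(Q_t\|Q_t')$ as an integral of $\psi$ and drop the nonnegative contribution of $*$. By stationarity,

$$\mathrm{KL}_T\ge\sum_{d\ge1}I_d\,\#\{0\le t\le T-d-1:\ t,t+d\in B\}.$$

Fatou's lemma yields $\liminf_T\mathrm{KL}_T/T\ge\sum_d\beta_dI_d\ge\beta\,\mathcal I(P,P')$. ∎

### B.2 Part (b)

Use the cyclic model with $\varepsilon=1$ and with $\pi$ also geometric with parameter $\gamma$. Suppose the person arrives at $v$ at time $s\ge0$, and condition on the seed and the trajectory up to $s$.

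Let $A^*$ be the set of later times that the design would record if the person stayed at $v$ forever. The decision at any time uses only earlier data. So $w$ is recorded exactly when the arrival time at $w$ belongs to $A^*$. Since $A^*$ obeys the budget, this has conditional probability at most

$$\sum_{i\ge0}\rho H\gamma(1-\gamma)^{iH}=\frac{\rho H\gamma}{1-(1-\gamma)^H}=:\rho_\gamma .$$

The same argument, conditional on the past at the arrival at $x$, bounds the probability of recording $z$ by $\rho_\gamma$. Allowing for the cycle in progress at time 0, we obtain $\mathbb EN_T\le1+\rho_\gamma^2\nu(T+1)$. Lemma 1 gives $\mathrm{eff}\le\rho_\gamma^2$, and $\rho_\gamma\to\rho$ as $\gamma\to0$. ∎

### B.3 Inequality (3) and part (c)

In Example 4, the set $B$ contains the first $b-1$ points of each selected block. Write a lag as $d=bk+s$ with $0\le s<b$, and put $C(k)=|F\cap(F-k)|$. Counting pairs of such points at distance $d$ gives

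$$vb\,\beta_d\ge(b-1-s)\,C(k)+(s-1)_+\,C(k+1)\ge(b-2)\min_kC(k).$$

This proves (3).

Fix $\rho'<\rho$ and $\delta>0$, and put each residue in $F$ independently with probability $\rho'$. Each $C(k)$ has mean at least $\rho'^2v$ and changes by at most 2 when one residue is altered. The bounded differences inequality (McDiarmid, 1989) gives

$$\Pr\{C(k)<(\rho'^2-\delta)v\}\le e^{-\delta^2v/2}.$$

By a union bound and the law of large numbers, for large $v$ there is an $F$ with $|F|\le\rho v$ and $\min_kC(k)\ge(\rho'^2-\delta)v$. Apply (3), and let $b\to\infty$, $\delta\to0$ and $\rho'\to\rho$. ∎

## Appendix C. Proof of Theorem 3

### C.1 The upper bound

Suppose first that $d+1\le np/2$. Let $\hat\mu_d$ be the average of $Y_t^d$ over the times $0\le t<\lfloor n/2\rfloor p$ with $t,t+d\in B$. These variables are observed, and there are at least $\beta np/3$ of them. By (4), $\hat\mu_d$ has mean $\mu_d$ and variance at most $3K\mu_1/(\beta np)$.

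Put $\hat G(d)=\min(1,\hat\mu_d/\hat\mu_1)$, with $0/0=0$. Considering $\hat\mu_d\le\hat\mu_1$ and $\hat\mu_d>\hat\mu_1$ separately shows that

$$\mu_1|\hat G(d)-G(d)|\le|\hat\mu_d-\mu_d|+|\hat\mu_1-\mu_1|.$$

Since $\mu_1\ge1/(Kp)$, the expected error is at most $2K\sqrt{3/(\beta n)}$.

If $d+1>np/2$, put $\hat G(d)=0$. At most one of any $d+1$ consecutive variables $Y^d_t$ equals one, so $\mu_d\le1/(d+1)$ and $G(d)\le2K/n$. Both bounds are at most $4K(\beta n)^{-1/2}$. ∎

### C.2 Two alternative models

For part (c), set $\eta=(1/2-\rho)/2$. In both lower bounds put

$$\lambda=1/p,\quad q=1-\lambda,\quad c_0=\theta\rho/8,\quad c_1=\min(\eta/12,\ \rho/400),\quad J=\lceil20n/\theta\rceil.$$

Let $M$ be the least positive integer with $2J(1-c_0)^M\le1/20$. Then $M=O(\log n)$. Choose $C$ so that $p\ge C(\log n)^2$ implies $p\ge M^2/c_1$, and put

$$b=\lfloor c_1p/M^2\rfloor,\qquad W=(M+3)b.$$

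These choices give

$$b\ge\frac{c_1p}{2M^2},\qquad M+3\le W\le\frac{\rho p}{100},\qquad 3MW\le\eta p. \tag{5}$$

The on-off schedule of part (c) is $(M,\eta)$-blind with $L=\lceil p/2\rceil$. To see this, note that $M\le2\eta p$. For odd $j\le M$, the interval $[jL,jL+\eta p]$ therefore lies, modulo $p$, in $[p/2,\,p-o]$. The latter interval contains no difference of recorded times. In both parts, periodicity lets us assume that $2\le L\le p+1$.

We identify a sequence with its generating function in a variable $s$, and write $\|\cdot\|$ for the sum of the absolute values of the coefficients. Define

$$g(s)=\sum_dg_ds^d=\text{const}\cdot s^L(1-s^b)^M(q^b-s^b)^2(1+s+\dots+s^{b-1}),$$

normalized so that $\max_d|g_d|=1$. The sequence $g$ is supported in $[L,L+W)$ and is constant on successive blocks of length $b$.

Let $f_0$ be given by (2) with $\theta_1=\theta$ and $\theta_2=\lambda$. For $0<\varepsilon\le1/2$, set

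$$f_\pm(d)=f_0(d)(1\pm\varepsilon g_d),\qquad \phi(s)=\sum_df_0(d)g_ds^d=\theta\lambda q^{-2}g(qs).$$

The polynomial $\phi$ has a double zero at $s=1$, and $\|\phi\|\le\theta\lambda W$. So $f_\pm$ are probability laws with the same mean $1+\theta p$ as $f_0$, and $f_\pm(1)=1-\theta$.

Under $P_\pm$, let the flight times be a stationary renewal process with law $f_\pm$. Its rate is $\nu=1/(1+\theta p)\le\lambda/\theta$. Let $S_0=0$, and let the displacements form the same Gaussian autoregression in both models, independent of the flight times.

*Separation.* On some block, $g$ is identically $1$ or identically $-1$. There $f_0(d)\ge\theta\lambda q^{2p}\ge\theta/(16p)$. Across this block $G_+-G_-$ changes by at least $\varepsilon b/(8p)$. Hence, for some $d$,

$$|G_+(d)-G_-(d)|\ge\frac{\varepsilon b}{16p}\ge\frac{c_1\varepsilon}{32M^2}. \tag{6}$$

*Membership in $\mathcal C(p,K)$.* We have $\mu_1=\theta\nu\ge\theta/(2p)$, which is the first condition in (4). For the second, let $U_\pm(s)=1/(1-f_\pm(s))$ be the generating function of the renewal sequence $u_\pm$. Direct calculation gives

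$$U_0(s)=\frac1{1-f_0(s)}=\frac{\nu}{1-s}+\frac{1-\nu}{1-\zeta s},\qquad \zeta=q-\theta,\quad|\zeta|\le1-\theta/2 .$$

Dividing $\phi$ by $1-s$, once or twice, keeps its support in the same interval and multiplies its norm by at most $W$ each time. Since $\lambda W\le0.01$,

$$\|\phi U_0\|\le\|\phi\|(\nu W+2/\theta)\le0.03,\qquad \|\phi U_0^2\|\le\|\phi\|(\nu W+2/\theta)^2\le0.05/\theta .$$

Now $U_\pm-U_0=\pm\varepsilon\phi U_0^2/(1\mp\varepsilon\phi U_0)$ has norm at most $1/\theta$. It follows that $\sum_{t\ge0}|u_\pm(t)-\nu|\le3/\theta$.

For $t\ge1$, with $u_\pm=0$ at negative arguments,

$$\mathrm{Cov}(Y_0^d,Y_t^d)=\mu_d\sum_{j>d}f_\pm(j)\big(u_\pm(t-j)-\nu\big).$$

The sum of the absolute values over $t\ge1$ is at most $\mu_d\sum_jf_\pm(j)(\nu j+3/\theta)=\mu_d(1+3/\theta)$. The sum in (4) is therefore at most $\mu_d(3+6/\theta)\le K\mu_1$.

### C.3 Reduction to excursions

Let $\tau_0<\tau_1<\cdots$ be the nonnegative flight times that belong to $A$. Let $X_0$ list all flight times in $[0,\tau_0]$. For $i\ge1$, let the *excursion* $X_i$ consist of $\tau_i$ and the number of flights in each gap between $\tau_{i-1}$ and $\tau_i$. The sequence $(X_i)$ is a Markov chain whose transitions depend only on the current $\tau_i$.

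If $\tau_J\ge np$, then $X_0,\dots,X_J$ determine the number of flights in $[0,t)$ for every $t\in A\cap[0,np]$. Given these numbers, the data have the same law in both models. By Markov's inequality, $P_\pm(\tau_J<np)\le\nu np/J\le0.05$.

For $2\le d\le p+1$ we have $f_\pm(d)\ge\theta/(8p)$. So from any flight, the next flight time belongs to $A$ with probability at least $c_0$. In particular, the number $N$ of steps between flights in an excursion satisfies

$$P_\pm(N>M)\le(1-c_0)^M. \tag{7}$$

We next couple the two versions of $X_0$. The first nonnegative flight time equals $t$ with probability $\nu\sum_{d>t}f_\pm(d)$. Its two laws are therefore within total variation $\nu W\|\phi\|\le(\lambda W)^2$. Each later step can be coupled with failure probability at most $\|\phi\|$, and the expected number of steps until $\tau_0$ is at most $1/c_0$. By (5), the total failure probability is at most $(\lambda W)^2+8\lambda W/\rho\le0.09$.

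Let $h^2$ be the supremum, over starting times $a\in A$, of

$$\sum_\omega\Big(\sqrt{P_+(\omega)}-\sqrt{P_-(\omega)}\Big)^2,$$

where $\omega$ ranges over the excursions from $a$. Given $\tau_0$, the Hellinger affinity of the two laws of $(X_1,\dots,X_J)$ is at least $(1-h^2/2)^J$. Total variation is at most the Hellinger distance, so the laws of the data satisfy

$$\mathrm{TV}\le0.05+0.09+\sqrt{Jh^2}. \tag{8}$$

### C.4 Exact cancellation

An excursion $\omega$ from $a\in A$ specifies its endpoint $a'\in A$, its number of steps $N$, and the gaps $\Gamma_1,\dots,\Gamma_{N-1}$ containing its intermediate flights. Expanding the product of the $f_\pm$ gives

$$P_\pm(\omega)=\sum_{E\subset\{1,\dots,N\}}(\pm\varepsilon)^{|E|}\,\Pi_E, \tag{9}$$

where

$$\Pi_E=\sum_{\substack{a=t_0<\dots<t_N=a'\\ t_i\in\Gamma_i\ (0<i<N)}}\ \prod_{i=1}^Nf_0(t_i-t_{i-1})\prod_{i\in E}g_{t_i-t_{i-1}} .$$

Note that $|\Pi_E|\le\Pi_\emptyset=:P_0(\omega)$.

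**Lemma 2.** *Suppose that $A$ is $(\ell,\eta)$-blind. If $N\le M$, and $|E|$ is odd and at most $\ell$, then $\Pi_E=0$.*

*Proof.* We work with sequences on $\mathbb Z$ whose support is bounded below. Let $\nabla$ denote multiplication by $1-s$, the backward difference, which is invertible on such sequences.

Put $\kappa_0=\theta\lambda q^{-2}$. The sequence $f_0(d)q^{-d}$ equals $\kappa_0$ for all $d\ge2$. Its generating function is therefore $V(s)/(1-s)$, where the polynomial $V$ has terms only of degrees 1 and 2. Also $g=(1-s)^M\tilde g$, where $\tilde g$ is supported in $[L,L+W]$.

Let $T_i$ be multiplication by $\kappa_0g$ if $i\in E$, and let $T_i=V\nabla^{-1}$ otherwise. Let $y_0$ be the point mass at $a$. For $0<i<N$, let $y_i$ be the sequence $T_iy_{i-1}$ with its entries outside $\Gamma_i$ set to zero. Finally put $y_N=T_Ny_{N-1}$. Then

$$\Pi_E=q^{a'-a}\,y_N(a').$$

Let $e_i=|E\cap\{1,\dots,i\}|$ and

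$$\Omega_i=\bigcup_{0\le j\le e_i,\ j\equiv e_i\ (\mathrm{mod}\ 2)}\big(A+jL+[0,2iW]\big).$$

By blindness and (5),

$$\big(\Omega_i+[0,M]\big)\cap A=\emptyset\qquad\text{whenever }e_i\text{ is odd}. \tag{10}$$

We prove the following two statements by induction on $i$.

- If $e_i$ is even, then $\nabla^iy_i$ is supported in $\Omega_i$.
- If $e_i$ is odd, then $y_i=\nabla^{M-i}k_i$ for some sequence $k_i$ supported in $\Omega_i$.

The case $i=0$ is immediate. For the induction step, first consider $y=T_iy_{i-1}$. There are four cases.

| Step | $e_{i-1}$ | Identity | Support shifts by |
|---|---|---|---|
| $i\notin E$ | even | $\nabla^iy=V\,\nabla^{i-1}y_{i-1}$ | $[1,2]$ |
| $i\notin E$ | odd | $y=\nabla^{M-i}(Vk_{i-1})$ | $[1,2]$ |
| $i\in E$ | even | $y=\nabla^{M-i}\big(\kappa_0\tilde g\,\nabla\,\nabla^{i-1}y_{i-1}\big)$ | $L+[0,W+1]$ |
| $i\in E$ | odd | $\nabla^iy=\kappa_0g\,\nabla^{M+1}k_{i-1}$ | $L+[0,W+M+1]$ |

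Since $W\ge M+3$, each shift maps $\Omega_{i-1}$ into $\Omega_i$. So $y$ has the required form. It remains to check that restriction to the gap $\Gamma_i$ preserves this form.

Suppose that $e_i$ is even. The value $\nabla^i(\mathbf 1_{\Gamma_i}y)(t)$ equals $\nabla^iy(t)$ or zero, unless $[t-i,t]$ meets both $\Gamma_i$ and its complement. In that case $[t-i,t]$ contains a point of $A$, so $t\in A+[0,i]\subset\Omega_i$.

Suppose that $e_i$ is odd and $y=\nabla^{M-i}k$. For each $t$ in the support of $k$, the interval $[t,t+M]$ lies within a single gap, by (10). Hence $\mathbf 1_{\Gamma_i}\nabla^{M-i}k=\nabla^{M-i}(\mathbf 1_{\Gamma_i}k)$. This completes the induction.

Since $e_N=|E|$ is odd, $y_N$ is supported in $\Omega_N+[0,M]$. By (10), it vanishes at $a'\in A$. ∎

### C.5 Conclusion

*Part (c).* Take $\varepsilon=1/2$. The schedule is $(M,\eta)$-blind, so Lemma 2 removes every odd term from (9) when $N\le M$. Thus $P_+(\omega)=P_-(\omega)$ for all such excursions. By (7), $h^2\le2(1-c_0)^M$, and so $Jh^2\le1/20$.

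*Part (b).* Take

$$\varepsilon=\frac{\theta}{4000\,M}\,n^{-1/(2\ell+4)}.$$

For $N\le M$, Lemma 2 leaves only odd terms of order at least $\ell+2$ in $P_+(\omega)-P_-(\omega)$. Since $M\varepsilon\le1/2$,

$$|P_+(\omega)-P_-(\omega)|\le2P_0(\omega)\sum_{j\ge\ell+2}(M\varepsilon)^j\le4P_0(\omega)(M\varepsilon)^{\ell+2}.$$

Also $P_\pm(\omega)\ge(1-\varepsilon)^MP_0(\omega)\ge P_0(\omega)/2$. Together with (7), these bounds give

$$h^2\le8(M\varepsilon)^{2\ell+4}+2(1-c_0)^M.$$

Because $J\le21n/\theta$, it follows that $Jh^2\le1/10$.

In both parts, (8) now gives $\mathrm{TV}<1/2$. Le Cam's two-point inequality (see Tsybakov, 2009, Chapter 2) states that every estimator satisfies

$$\max_\pm\mathbb E_\pm|\hat G(d)-G_\pm(d)|\ge\tfrac12|G_+(d)-G_-(d)|\,(1-\mathrm{TV}).$$

With (6), this yields $R_n(A)\ge c_1\varepsilon/(128M^2)$. Substituting the two choices of $\varepsilon$, and using $M=O(\log n)$, proves (b) and (c). ∎
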